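\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar\omega}
\newcommand{\uid}{\overline{\mathrm{ID}}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\mW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\title[A Takens theorem for a given flow and a given observable]{Predicting a given flow from a given observable: a Takens theorem for almost every time lag}
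\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takens-type theorems justify the method of delays for a typical observable or a typical system. We prove such a theorem in which both are prescribed and only the time lag is typical. Let $\mu$ be an ergodic measure of a real analytic flow in $\R^N$, with simple Lyapunov spectrum and information dimension $D$, and let $h$ be an analytic observable satisfying the observability rank condition. For almost every lag, $2\lfloor D\rfloor$ equally spaced measurements of $h$ almost surely determine the whole signal, whatever the value of $N$. If one measurement is moved to a typical time, any number $k>D$ of measurements suffices. For $k<D$ and all but countably many lags, no Lipschitz prediction rule is correct with positive probability. In particular, for almost every lag, four equally spaced values of the first coordinate determine almost every state of the Lorenz attractor.
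\end{abstract}

\maketitle

\section{Introduction}

\subsection{Time-delayed measurements of a given system}

Throughout the paper, $F$ is a real analytic vector field on an open set $U\subset\R^N$, $f^t$ is its flow, $X\subset U$ is a compact invariant set, and $h\colon U\to\R$ is a real analytic \emph{observable}. A state $x\in X$ produces the \emph{signal} $u_x(t)=h(f^tx)$, $t\in\R$. The method of delays \cite{PCFS,Tak} selects a \emph{lag} $\tau>0$ and replaces the unknown state by the vector
\[
\phi_{\tau,k}(x)=\big(u_x(0),u_x(\tau),\ldots,u_x((k-1)\tau)\big)\in\R^k .
\]
The basic question is how large $k$ must be for this vector to determine the future.

\begin{defn}
Let $\mu$ be an invariant Borel probability measure on $X$. A map $\phi\colon X\to\R^k$ \emph{determines the signal almost surely} if there is a Borel set of full measure on which $\phi(x)=\phi(y)$ implies $u_x=u_y$.
\end{defn}

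If $\phi_{\tau,k}$ has this property, then $h$ is almost surely $k$-predictable for the map $f^\tau$ in the sense of \cite{BGS2,BGS3}. If, moreover, different states have different signals, then $\phi_{\tau,k}$ is almost surely injective.

\subsection{The role of genericity}

Takens \cite{Tak} showed that $k>2\dim M$ measurements embed a compact manifold $M$, for a generic system and a generic observable. Sauer, Yorke and Casdagli \cite{SYC} replaced $\dim M$ by the box dimension of the attractor, for a prevalent observable. Following conjectures of Schroer, Sauer, Ott and Yorke \cite{SSOY}, Bara\'nski, Gutman and \'Spiewak proved that $k>\dim_H\mu$ measurements of a prevalent observable give almost sure reconstruction and prediction \cite{BGS1,BGS2}, and that $k<\dim_H\mu$ measurements do not \cite{BGS3}. \'Spiewak \cite{Spi1,Spi2} obtained regularity of the reconstruction and convergence of the false nearest neighbours algorithm, again for prevalent observables. Navarrete and Viswanath \cite{NV} fix the observable and perturb the dynamics instead.

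None of these results applies to a particular pair, such as the Lorenz equations and their first coordinate. In an experiment, however, the system and the sensor are given, and the lag is the only free parameter. For a fixed analytic system, Sontag \cite{Son} showed that $2N+1$ generic experiments suffice. His measurement times are chosen independently, so each equation comes with a parameter of its own. Ammar and Vivalda \cite{AV} showed, under additional assumptions, that observability survives sufficiently fast periodic sampling. This does not bound the number of samples in terms of the dimension of the attractor. For equally spaced delays, one parameter has to serve $k$ equations, and counting parameters gives no such bound.

\subsection{New results}

The observable enters through a classical condition from control theory \cite{HK}. For $x\in X$ and $e\in\R^N$ put
\[
g_{x,e}(t)=\nabla(h\circ f^t)(x)\,e .
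\]
The \emph{rank condition} holds at $x$ if $e\mapsto g_{x,e}$ is injective. Equivalently, the gradients at $x$ of $h,Fh,F^2h,\ldots$ span $\R^N$. This is an open and flow-invariant condition. Hence, for an ergodic $\mu$, it holds almost everywhere once it holds at one point of $\supp\mu$.

We say that an ergodic measure $\mu$, other than a Dirac mass, has \emph{simple spectrum} if it has $N$ distinct Lyapunov exponents. Ledrappier and Young \cite{LY2} attach a partial dimension in $[0,1]$ to each non-zero exponent. We give the flow direction the partial dimension $1$ and set
\[
D=\text{the sum of the partial dimensions},\qquad d=\text{the number of those equal to }1 .
\]
Thus $1\le d\le\lfloor D\rfloor$. By Proposition~\ref{prop:uniform}, $D$ is the information dimension of $\mu$, which is the dimension used in \cite{SSOY}.

\begin{thm}[\textbf{Time-delay prediction theorem for a given observable}]\label{thm:main}
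Let $\mu$ be an ergodic measure on $X$ with simple spectrum, and suppose that the rank condition holds at some point of $\supp\mu$. Let $k>D$ be an integer.
\begin{enumerate}[\rm(a)]
\item If $k\ge 2d$, then $\phi_{\tau,k}$ determines the signal almost surely for Lebesgue-almost every $\tau>0$. In particular, this holds for every $k\ge2\lfloor D\rfloor$.
\item For Lebesgue-almost every pair $(\tau,s)$, the $k$ measurements
\[
u_x(0),\ u_x(\tau),\ \ldots,\ u_x((k-2)\tau),\ u_x(s)
\]
determine the signal almost surely.
\end{enumerate}
\end{thm}

The ambient dimension $N$ does not appear in these bounds. The second theorem treats too few measurements. Here $\uid$ denotes the upper information dimension.

\begin{thm}[\textbf{Too few measurements}]\label{thm:few}
Under the assumptions of Theorem~\ref{thm:main} on $\mu$ and $h$, the following hold for all but countably many $\tau>0$ and every $k\ge1$.
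\begin{enumerate}[\rm(a)]
\item $\uid(\phi_{\tau,k}\mu)=\min\{k,D\}$.
\item If $k<D$ and $\max\{0,k+1-D\}<\beta\le1$, then there is no $\beta$-H\"older function $S$ such that $u_x(k\tau)=S(\phi_{\tau,k}(x))$ on a set of positive measure.
\end{enumerate}
\end{thm}

In dimension three, chaos implies the spectral assumption.

\begin{cor}\label{cor:lorenz}
Let $N=3$ and $\operatorname{div}F<0$. Let $\mu$ be an ergodic measure of positive entropy, with the rank condition at some point of $\supp\mu$. Then $\phi_{\tau,4}$ determines the signal almost surely for almost every $\tau$. For the Lorenz equations with positive parameters and $h(x)=x_1$, the map $\phi_{\tau,4}$ is $\mu$-almost surely injective for almost every $\tau$, and so is $(u_x(0),u_x(\tau),u_x(s))$ for almost every $(\tau,s)$.
\end{cor}

The corollary applies to the physical measure of the classical Lorenz attractor \cite{Tuc}. We do not settle equally spaced delays in the range $D<k<2d$; see Section~\ref{sec:examples}.

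\subsection{Note on the proofs}

We argue with magnifications of $\mu$, using the CP-distributions of Furstenberg \cite{Fur} and the local entropy averages of Hochman and Shmerkin \cite{HS}. Suppose that two sheets of the reconstructed measure overlap for a set of parameters of positive measure. As the parameter moves, one sheet slides along the other. We show that this forces the magnified measure to fill the direction of sliding completely. This is an entropy counterpart of the decomposability bundle of Alberti and Marchese \cite{AM}.

The second step shows that, for a typical lag, such directions are images of directions that $\mu$ itself fills, and these span at most $d$ dimensions. Here we need a projection theorem with countably many obstructions. Wu \cite{Wu} proved one in the plane, by showing with Hochman's inverse theorem that exceptional directions are strict local minima of the dimension. We use his idea in arbitrary rank and give the full proof.

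Finally, there are two ways to slide: one can shift the window or stretch it. The two velocities differ by multiplication by $\operatorname{diag}(1,\ldots,k)$. For $k\ge2d$ they cannot both lie in the available $d$-dimensional space, unless they vanish.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:rigid} proves the projection theorem, and Section~\ref{sec:slide} treats self-intersections. Section~\ref{sec:uniform} computes the dimension of the magnifications of $\mu$. The main results are proved in Section~\ref{sec:proofs}, and their assumptions are discussed in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy}

Logarithms are to base $2$. We write $[Z]_j$ for the dyadic cube of side $2^{-j}$ containing a point $Z$, and $H_j(\nu)$ for the entropy of $[Z]_j$ when $Z$ has law $\nu$. The push-forward of $\nu$ by $\phi$ is $\phi\nu$, and $P_W$ is the orthogonal projection with \emph{kernel} $W$. Constants $O(1)$ never depend on the scales. We use the following facts constantly.
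\begin{enumerate}[(E1)]
\item If, given $B$, the variable $A$ has at most $C$ possible values, then $H(A\mid B)\le\log C$. In particular, moving $Z$ by $O(2^{-j})$, or applying a linear isomorphism which is bounded together with its inverse, changes the entropy of $[Z]_j$ by $O(1)$.
\item Under the same assumption, $H(A\mid B)$ is continuous in the joint law with respect to total variation, with a modulus depending only on $C$.
\item For bounded linear maps $A$, the entropy $H_m(A\nu)$ is within $O(1)$ of a continuous function of $(A,\nu)$, namely its average over translations of the grid.
\end{enumerate}
The upper information dimension is $\uid(\nu)=\limsup_n H_n(\nu)/n$. It does not increase under Lipschitz maps. It is at most the essential supremum of the upper local dimension of $\nu$; see \cite{FLR}.

\subsection{CP-distributions}

Let $\Omega=(\{0,1\}^N)^{\mathbb N}$. For $\om\in\Omega$, let $\om|_j$ be its first $j$ digits and let $\bom\in[0,1]^N$ be the point with binary expansion $\om$. For a probability measure $\nu$ on $\Omega$, let $\nu^{\om,j}$ be the conditional law of the remaining digits given $\om|_j$. We write $A\nu$ for the law of $A\bom$. Conditioning on $\om|_j$ gives
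\begin{equation}\label{eq:lea}
H_{j+m}(A\nu)-H_j(A\nu)\ge\int H_m(A\nu^{\om,j})\,d\nu(\om)-O(1).
\end{equation}

The transition $\nu\to\nu^{\om,1}$, with $\om$ distributed according to $\nu$, is a Feller Markov chain on a compact space. Its stationary laws are the \emph{CP-distributions}. Fix an ergodic one, $Q$. Draw $\nu$ from $Q$, then $\om$ from $\nu$, and let $\HH$ denote entropy conditional on $\nu$. Put
\[
a_m(W)=\HH([P_W\bom]_m),\qquad \alpha(W)=\alpha_Q(W)=\lim_{m\to\infty}\frac{a_m(W)}m,\qquad \dim Q=\alpha(0).
\]
By stationarity, $\HH(\om|_m)=m\dim Q$. For a linear map $A$, the average of $H_m(A\nu)/m$ tends to $\alpha(\ker A)$. The next lemma is essentially contained in \cite{Fur,HS}.

\begin{lem}\label{lem:cp}
The limit $\alpha_Q(W)$ exists and is lower semicontinuous in $(Q,W)$. Moreover, the following hold.
\begin{enumerate}[\rm(i)]
\item If $W\subset V$, then $0\le\alpha(W)-\alpha(V)\le\dim(V/W)$. For all $V,W$,
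\[
\alpha(V+W)+\alpha(V\cap W)\le\alpha(V)+\alpha(W).
\]
\item For a compact set $\mathcal K$ of subspaces and $Q$-almost every $\nu$,
\[
\liminf_{n\to\infty}\,\inf_{W\in\mathcal K}\frac{H_n(P_W\nu)}n\ge\min_{\mathcal K}\alpha .
\]
In particular, $H_n(P_W\nu)/n\to\alpha(W)$ in $L^1(Q)$.
\item Uniformly in $W,j,m$,
\[
\HH(\om|_m\mid P_W\bom)=m(\dim Q-\alpha(W))+O(1),\qquad a_{j+m}(W)-a_j(W)\le m\alpha(W)+O(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:lea}, $a_{j+m}\ge a_j+a_m-C$. So the limit exists and equals $\sup_m(a_m-C)/m$, and (E3) gives semicontinuity. Part (i) follows from (E1) and the submodularity of entropy.

For (ii), sum \eqref{eq:lea} over $j<n$ and apply the ergodic theorem to the chain. For almost every $\nu$ this gives $\liminf_n H_n(P_{W'}\nu)/n\ge(a_m(W)-O(1))/m$, uniformly over $W'$ within $2^{-m}$ of $W$. Cover $\mathcal K$ by finitely many such neighbourhoods, with $m$ large. The $L^1$ convergence follows because the means converge.

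For (iii), the chain rule and stationarity give
\[
\HH(\om|_m\mid[P_W\bom]_{j+m})=m\dim Q-\big(a_{j+m}(W)-a_j(W)\big)+O(1).
\]
The left side decreases to $\HH(\om|_m\mid P_W\bom)$ as $j\to\infty$. Averaging over $j$ gives the first formula, and monotonicity then gives the second.
\end{proof}

\subsection{Tangent models}

Let $\mu$ be a Borel probability measure on $X$. After a homothety and a typical translation, we may assume that $X\subset[0,1)^N$ and that $(2^jx \bmod 1)_j$ is equidistributed for $\mu$-almost every $x$. We regard $\mu$ as a measure on $\Omega$. Then $\mu^{x,j}$ is the magnification of the conditional measure $\mu_{[x]_j}$ to the unit cube.

\begin{lem}\label{lem:model}
Every sequence of integers tending to infinity has a subsequence $(n_l)$ with the following property. There is a random pair $(x,Q)$, where $x$ has law $\mu$ and $Q$ is an ergodic CP-distribution, such that
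\[
\lim_{l\to\infty}\frac1{n_l}\sum_{j<n_l}\int G(x,\mu^{x,j})\,d\mu(x)=\E\int G(x,\nu)\,dQ(\nu)
\]
for every bounded $G$ which is Borel in $x$ and continuous in $\nu$.
\end{lem}

\begin{proof}
Take a weak limit of the averaged laws of $(x,\mu^{x,j})$, and disintegrate it over $x$. A continuous function of $x$ is asymptotically constant on $[x]_j$, so almost every conditional law is stationary. Decompose these laws into ergodic components. The first marginal is always $\mu$, so Lusin's theorem extends the convergence to the stated class of functions.
\end{proof}

We call $(x,Q)$ a \emph{tangent model} of $\mu$ along $(n_l)$. Taking for $G$ the entropy of the first digit, we get
\begin{equation}\label{eq:mean}
H_{n_l}(\mu)/n_l\longrightarrow\E\dim Q .
\end{equation}
Let $A$ be a bounded random linear map, conditionally independent of $Q$ given $x$. By (E3),
\begin{equation}\label{eq:limit}
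\lim_{m\to\infty}\limsup_{l\to\infty}\Big|\frac1{mn_l}\sum_{j<n_l}\E H_m(A\mu^{x,j})-\E\,\alpha_Q(\ker A)\Big|=0 .
\end{equation}
For a $C^2$ map $\phi$ and $j\ge m$, inequality \eqref{eq:lea} holds with $\phi$ on the left and its derivative on the right. Summing over $j$ gives
\begin{equation}\label{eq:lower}
\liminf_{l\to\infty}H_{n_l}(\phi\mu)/n_l\ge\E\,\alpha_Q(\ker\nabla\phi(x)).
\end{equation}

\section{Technical tools: rigid subspaces}\label{sec:rigid}

In this section $Q$ is a fixed ergodic CP-distribution.

\subsection{Entropy growth}

The \emph{level-$i$ component} of a measure on $\R^p$ is its conditional measure on a dyadic cube of side $2^{-i}$, chosen according to the measure and rescaled to the unit cube. We use Hochman's inverse theorem.

\begin{thm}[{\cite[Theorem 2.8]{Hoc}}]\label{thm:hochman}
For all $R,\eps>0$ and $m\ge1$ there is $\delta>0$ such that the following holds for large $n$. Let $Y,Z$ be probability measures on $[-R,R]^p$ with $H_n(Y*Z)<H_n(Y)+\delta n$. Then there are subspaces $V_0,\ldots,V_n$ such that, for $i$ uniform in $\{0,\ldots,n\}$, with probability greater than $1-\eps$ the level-$i$ components $Y'$ and $Z'$ have the following properties:
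\begin{itemize}
\item $H_m(Y')\ge H_m(P_{V_i}Y')+(\dim V_i-\eps)m$;
\item $Z'$ gives mass at least $1-\eps$ to the $\eps$-neighbourhood of a translate of $V_i$.
\end{itemize}
\end{thm}

Call a measure $Y'$ \emph{$(c,m)$-unsaturated} if $H_m(Y')-H_m(P_LY')\le(1-c)m$ for every line $L$.

\begin{lem}\label{lem:growth}
For all $c,R>0$ there is $\eps>0$ such that, for every large $m$, there is $\delta>0$ with the following property for large $n$. Let $Y,Z$ be probability measures on $[-R,R]^p$. Suppose that $H_n(Z)\ge cn/2$, and that a component of $Y$ at a uniform level $i\le n$ is $(c,m)$-unsaturated with probability at least $1-\eps$. Then $H_n(Y*Z)\ge H_n(Y)+\delta n$.
\end{lem}

\begin{proof}
Take $\eps=2^{-q}<c/2$, and suppose that the conclusion fails with $\delta$ from Theorem~\ref{thm:hochman}. If $L$ is a line in $V_i$, then $H_m(P_LY')\le H_m(P_{V_i}Y')+(\dim V_i-1)m+O(1)$. So for large $m$, the first property in the theorem forces $V_i=0$ whenever $Y'$ is $(c,m)$-unsaturated. Hence, with probability at least $1-2\eps$, the component $Z'$ has mass $1-\eps$ in a ball of radius $\eps$, and then $H_q(Z')=O(1)$. Averaging over the levels gives $H_n(Z)/n\le O(1/q)+2p\eps+O(q/n)$. This is less than $c/2$ for large $q$ and $n$, a contradiction.
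\end{proof}

\subsection{There are countably many rigid subspaces}

\begin{defn}
A subspace $W\subset\R^N$ is \emph{rigid} if $\alpha(W')>\alpha(W)$ for every hyperplane $W'$ of $W$, and $\alpha(W'')>\alpha(W)-1$ for every $W''\supset W$ of dimension $\dim W+1$.
\end{defn}

Informally, the fibres of $P_W$ spread in all directions of $W$, while the image fills no direction.

\begin{prop}\label{prop:countable}
Every rigid subspace is a strict local minimum of $\alpha$ on its Grassmannian. Consequently, there are at most countably many rigid subspaces.
\end{prop}

\begin{proof}
The second assertion follows from the first, since a function on a separable metric space has at most countably many strict local minima.

Let $W$ be rigid, with $0<\dim W<N$. Write $\alpha=\alpha(W)$ and identify $W^\perp$ with $\R^p$. By semicontinuity and compactness, both inequalities in the definition hold with a uniform margin $2c>0$. Let $z$ be the orthogonal projection of $\bom$ onto $W$. Let $y=P_W\bom+\zeta$, where $\zeta$ is uniform in $[0,1)^p$ and independent of $(\nu,\om)$. In this proof $\HH$ is also conditional on $\zeta$. This affects the formulas of Lemma~\ref{lem:cp} only by $O(1)$.

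\emph{Step 1: the fibres have positive entropy in every direction.} Let $B\colon W\to\R^p$ be linear, with $1/2\le\|B\|\le1$. Let $W'\subset W$ be the hyperplane orthogonal to a unit vector at which $B$ attains its norm. The pair $(y,[Bz]_n)$ determines $[P_{W'}\bom]_n$ up to $O(1)$ choices. Therefore
\[
\HH(\om|_n\mid y)\le\HH([Bz]_n\mid y)+n\dim Q-a_n(W')+O(1).
\]
By Lemma~\ref{lem:cp}(ii), $a_n(W')\ge(\alpha+2c-o(1))n$ uniformly in $W'$. Together with Lemma~\ref{lem:cp}(iii), this gives, for large $n$ and all such $B$,
\begin{equation}\label{eq:fibre}
\HH([Bz]_n\mid y)\ge cn .
\end{equation}

\emph{Step 2: the image is unsaturated.} Let $Y_j$ be the conditional law of $2^jy\bmod1$ given $(\nu,\zeta,[y]_j)$. Its level-$i$ component is distributed as $Y_{j+i}$. By \eqref{eq:lea} and Lemma~\ref{lem:cp}(iii), uniformly in $j$,
\begin{equation}\label{eq:Ymean}
\E H_m(Y_j)=\alpha m+o(m).
\end{equation}
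Let $b=\lfloor\sqrt m\rfloor$. Because of the random shift $\zeta$, the cylinder $\om|_{j+b}$ is mapped into a single level-$j$ cube of $\R^p$, except with probability $O(2^{-b})$. So, apart from a part of expected mass $O(2^{-b})$, the measure $Y_j$ is a mixture of translates of the measures $P_W\nu^{\om,j+b}$ scaled by $2^{-b}$.

The law of $\nu^{\om,j+b}$ is $Q$. Apply Lemma~\ref{lem:cp}(ii) to $\{W\}$ and to $\{W+L: L\subset\R^p\text{ a line}\}$, and use the concavity of entropy and Markov's inequality. With probability tending to $1$ as $m\to\infty$, uniformly in $j$, we obtain
\[
H_m(Y_j)\ge(\alpha-o(1))m,\qquad \inf_L H_m(P_LY_j)\ge(\alpha-1+2c-o(1))m .
\]
The first bound and \eqref{eq:Ymean} imply that $H_m(Y_j)/m\to\alpha$ in probability. Thus $Y_j$ is $(c,m)$-unsaturated with probability tending to $1$, uniformly in $j$.

\emph{Step 3: tilting $W$ increases the dimension.} Every subspace $\widetilde W\ne W$ of the same dimension and close to $W$ is the kernel of the linear part of
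\[
\bom\longmapsto w=y+2^{-\ell}Bz,
\]
with $\ell$ large and $B$ as in Step 1. The cubes $[w]_\ell$ and $[y]_\ell$ determine each other up to $O(1)$ choices. So Lemma~\ref{lem:cp}(iii) gives
\[
n\alpha(\widetilde W)\ge\HH([w]_{\ell+n}\mid[y]_\ell)-O(1).
\]
For fixed $n$, the conditional mutual information of $[z]_n$ and $[y]_{\ell+n}$ given $[y]_\ell$ equals
\[
\HH([z]_n\mid[y]_\ell)-\HH([z]_n\mid[y]_{\ell+n}),
\]
which tends to $0$ as $\ell\to\infty$. By Pinsker's inequality, the conditional joint law of these two variables approaches, on average, the product of its marginals in total variation. The two variables determine $[w]_{\ell+n}$ up to $O(1)$ choices. Let $Z_\ell$ be the conditional law of $z$ given $(\nu,\zeta,[y]_\ell)$. By (E2), for $\ell\ge\ell_0(n)$ and all $B$,
\begin{equation}\label{eq:tilt}
n\alpha(\widetilde W)\ge\E H_n(Y_\ell*BZ_\ell)-O(1).
\end{equation}

By \eqref{eq:fibre}, $\E H_n(BZ_\ell)\ge cn$. Since $H_n(BZ_\ell)\le2pn$ for large $n$, we have $H_n(BZ_\ell)\ge cn/2$ with probability at least $\kappa=c/(4p)$. Take $\eps$ from Lemma~\ref{lem:growth}. Fix $m$ so large that each $Y_j$ is $(c,m)$-unsaturated with probability at least $1-\eps\kappa/2$, and let $\delta$ be the corresponding constant. By Markov's inequality, the lemma applies to $(Y_\ell,BZ_\ell)$ with probability at least $\kappa/2$. In every case $H_n(Y_\ell*BZ_\ell)\ge H_n(Y_\ell)-O(1)$. Hence \eqref{eq:Ymean} and \eqref{eq:tilt} give
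\[
n\alpha(\widetilde W)\ge n\alpha+\kappa\delta n/2-o(n).
\]
Fixing a large $n$, we conclude that $\alpha(\widetilde W)>\alpha$ whenever $\ell\ge\ell_0(n)$.
\end{proof}

\subsection{Maps in general position}

Call a subspace $V\supset K$ \emph{saturated over $K$} if $\alpha(V)=\alpha(K)-\dim(V/K)$. By Lemma~\ref{lem:cp}(i), this property passes to intermediate subspaces and to sums. So there is a largest subspace saturated over $K$. For $K=0$ we denote it by $S_Q$. Clearly $\dim S_Q\le\dim Q$.

A linear map $A\colon\R^N\to\R^k$ is \emph{in general position} for $Q$ if $\dim AW=\min\{k,\dim W\}$ for every rigid $W$. Since $\alpha$ is lower semicontinuous, the rigid pairs $(Q,W)$ form a Borel set. Hence general position is a universally measurable condition on $(Q,A)$, and Fubini's theorem applies to it.

\begin{prop}\label{prop:general}
Let $A\colon\R^N\to\R^k$ be in general position for $Q$.
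\begin{enumerate}[\rm(i)]
\item $\alpha(\ker A)=\min\{k,\dim Q\}$.
\item Let $k>\dim Q$, and let $A'$ be a linear map with $\ker A'\subset\ker A$. Then $\alpha(\ker A')=\dim Q$, and every vector $w$ with $\alpha(A'^{-1}(\R w))=\dim Q-1$ belongs to $A'S_Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A'$ be any linear map, $K=\ker A'$, and $V$ the largest subspace saturated over $K$. Let $W\subset V$ be minimal with $\alpha(W)=\alpha(V)$. Minimality gives the first condition for rigidity. If the second failed for some $W''$, then $W''\not\subset V$ and $W''\cap V=W$. Submodularity would give $\alpha(V+W'')\le\alpha(V)-1$, contradicting the choice of $V$. So $W$ is rigid. Moreover,
\[
\alpha(W)+\dim A'V=\alpha(K)\le\alpha(K+W)+\dim A'W\le\alpha(W)+\dim A'W .
\]
Therefore
\begin{equation}\label{eq:formula}
A'W=A'V,\qquad \alpha(\ker A')=\alpha(W)+\dim A'W .
\end{equation}

For (i), take $A'=A$. If $\dim AW=k$, then \eqref{eq:formula} gives $\alpha(\ker A)\ge k$. If $\dim AW=\dim W$, it gives $\alpha(\ker A)\ge\dim Q$. The upper bound follows from Lemma~\ref{lem:cp}(i).

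For (ii), we have $\alpha(\ker A')=\dim Q$ by (i) and monotonicity. By \eqref{eq:formula}, $\dim AW\le\dim A'W\le\dim Q<k$. Hence $A$, and with it $A'$, is injective on $W$. Now \eqref{eq:formula} reads $\dim Q=\alpha(W)+\dim W$, so $W\subset S_Q$. For $w$ as in the statement, $A'^{-1}(\R w)$ is strictly larger than $K$ and saturated over $K$. Thus $w\in A'V=A'W\subset A'S_Q$.
\end{proof}

\section{Relations between self-intersections and saturation}\label{sec:slide}

Let $\mu$ be a Borel probability measure on $X$, with a tangent model $(x,Q)$ along $(n_l)$. Let $\Theta\subset\R^q$ be a bounded open box, with normalized Lebesgue measure. Let $(\theta,x)\mapsto\Phi_\theta(x)\in\R^p$ be $C^2$ near $\overline\Theta\times X$. We write $\partial$ for the derivative along a fixed coordinate vector $\mathbf e\in\R^q$.

\begin{prop}\label{prop:slide}
Let $(\theta,x,y)$ be a random triple such that $(\theta,x)$ and $(\theta,y)$ both have law $\Leb\otimes\mu$, and $\Phi_\theta(x)=\Phi_\theta(y)$ almost surely. Let $Q$ be conditionally independent of $(\theta,y)$ given $x$. Put
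\[
A=\nabla\Phi_\theta(x),\qquad w=\partial\Phi_\theta(x)-\partial\Phi_\theta(y).
\]
Suppose that $\alpha_Q(\ker A)=\dim Q$ almost surely. Then almost surely either $w=0$ or $\alpha_Q(A^{-1}(\R w))=\dim Q-1$.
\end{prop}

\begin{proof}
Fix $c>0$, and let $w_c=w$ if $|w|\ge c$ and $w_c=0$ otherwise. Constants may depend on $c$. For $m$ with $2^{-m}<c/2$, let $\hat w$ be a finitely valued approximation of $w_c$ to within $2^{-m}$, which vanishes exactly when $w_c$ does. Write $\Pi=P_{\R\hat w}$.

Let $R$ be uniform in $[0,1]$ and independent of everything else. For large $j$ put
\[
\sigma=\theta+2^{-j}R\,\mathbf e,\qquad Z=\Phi_\sigma(x).
\]
Since $\Phi_\theta(x)=\Phi_\theta(y)$, Taylor's formula gives, on the event $\hat w\ne0$,
\begin{equation}\label{eq:slide}
Z=\Phi_\sigma(y)+2^{-j}R\,\hat w+O(2^{-j-m}).
\end{equation}
The law of $(\theta,y,\hat w)$ has a density with respect to the product of $\Leb$, $\mu$ and the counting measure. Translation in $\theta$ is continuous in $L^1$. Hence
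\begin{equation}\label{eq:tv}
(\sigma,y,\hat w,R)\longrightarrow(\theta,y,\hat w,R)\quad\text{in total variation as }j\to\infty .
\end{equation}
The same holds with $x$ in place of $y$.

Put $J_j=H([Z]_{j+m}\mid\sigma,[Z]_j)$. We condition on $\hat w$, and reveal first $[\Pi Z]_{j+m}$ and then $[Z]_{j+m}$. This gives $J_j\ge J_j'+J_j''-O(1)$, where
\[
J_j'=H([\Pi Z]_{j+m}\mid\sigma,\hat w,[Z]_j),\qquad
J_j''=H([Z]_{j+m}\mid\sigma,\hat w,[Z]_j,[\Pi Z]_{j+m}).
\]

\emph{The term $J_j''$.} Suppose $\hat w\ne0$ and $(\sigma,\hat w,y)$ is given. By \eqref{eq:slide}, both $[Z]_j$ and $[\Pi Z]_{j+m}$ have $O(1)$ possible values, while $[Z]_{j+m}$ determines $[R]_m$ up to $O(1)$ choices. By \eqref{eq:tv}, $R$ is asymptotically uniform given $(\sigma,\hat w,y)$. So (E1) and (E2) yield, for large $j$,
\[
J_j''\ge m\,\PP(w_c\ne0)-O(1).
\]

\emph{The term $J_j'$.} Given $(\sigma,[x]_j)$, the cube $[Z]_j$ has $O(1)$ possible values, so
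\[
J_j'\ge H([\Pi Z]_{j+m}\mid\sigma,\hat w,[x]_j)-O(1).
\]
Under this conditioning, $[\Pi Z]_{j+m}$ has $O(2^{pm})$ possible values, uniformly in $j$. By \eqref{eq:tv} and (E2), we may replace $\sigma$ by $\theta$ at a cost of $o(1)$. By martingale convergence, we may also replace the density of $(\theta,x,\hat w)$ by its $\mu$-average over $[x]_j$. After that, the conditional law of $x$ given $(\theta,\hat w,[x]_j)$ is exactly $\mu_{[x]_j}$. Linearizing $\Phi_\theta$ on $[x]_j$, we obtain, for large $j$,
\[
J_j'\ge\E H_m(P_{\R w_c}A\,\mu^{x,j})-O(1).
\]

\emph{The term $J_j$.} The parameter $\sigma$ is independent of $x$, and its law tends to that of $\theta$ in total variation. Therefore
\[
J_j=\int_\Theta\big(H_{j+m}(\Phi_\theta\mu)-H_j(\Phi_\theta\mu)\big)\,d\theta+o(1).
\]
The sum over $j$ telescopes, and $H_n(\Phi_\theta\mu)\le H_n(\mu)+O(1)$. By \eqref{eq:mean},
\[
\limsup_{l\to\infty}\frac1{n_l}\sum_{j<n_l}J_j\le m\,\E\dim Q .
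\]

Combine the three estimates, divide by $m$ and use \eqref{eq:limit}. This gives
\[
\E\big[\alpha_Q(A^{-1}(\R w_c))+\mathbf 1_{w_c\ne0}\big]\le\E\dim Q .
\]
The space $A^{-1}(\R w_c)$ contains $\ker A$ with codimension at most $\mathbf 1_{w_c\ne0}$. So the expression in brackets is at least $\alpha_Q(\ker A)=\dim Q$. It therefore equals $\dim Q$ almost surely. Let $c\to0$.
\end{proof}

\section{Tangent models of measures with simple spectrum}\label{sec:uniform}

In this section $\mu$ is ergodic with simple spectrum. We show that its magnifications have dimension $D$ at most scales. This is a form of the uniform entropy dimension used in \cite{Hoc,Wu}.

\begin{prop}\label{prop:uniform}
For every tangent model of $\mu$, almost surely $\dim Q=D$ and $\dim S_Q\le d$. Consequently, $H_n(\mu)/n\to D$.
\end{prop}

\subsection{Facts from Pesin theory}

By \cite{PS}, we can choose $t_0>0$ such that $T=f^{t_0}$ is ergodic. Cutting off $F$ away from $X$, we regard $T$ as a smooth diffeomorphism of a torus. Let $e_1(x),\ldots,e_N(x)$ be unit Oseledets vectors, listed as follows: the unstable ones from strongest to weakest, then the stable ones from strongest to weakest, and finally the flow direction. Let $z_1^x,\ldots,z_N^x$ be the dual basis, and put $V_i(x)=\operatorname{span}\{e_1(x),\ldots,e_i(x)\}$.

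Let $i$ be an unstable index, with exponent $\lambda_i>0$. Let $\mW^i(x)$ be the strong unstable manifold tangent to $V_i(x)$, and let $\mW^0(x)=\{x\}$. By \cite{LY2}, there are measurable partitions $\xi$ subordinate to $\mW^i$ such that $T^{-1}\xi$ refines $\xi$. Subordinate means that almost every atom $\xi(x)$ is a bounded neighbourhood of $x$ in $\mW^i(x)$. The number $\ent_i=H(T^{-1}\xi\mid\xi)$ is finite and does not depend on $\xi$. The partial dimension is
\[
\gamma_i=(\ent_i-\ent_{i-1})/\lambda_i,\qquad \ent_0=0 .
\]
Stable indices are treated in the same way with $T^{-1}$, and $\gamma_N=1$. By \cite[Theorem F]{LY2},
\begin{equation}\label{eq:LY}
\text{the upper local dimension of $\mu$ is at most } D=\textstyle\sum_i\gamma_i\text{ almost everywhere.}
\end{equation}

We also use the normal forms of \cite[Theorem 2.5]{KS}. These are measurably varying smooth global coordinates $(\psi_x^1,\ldots,\psi_x^i)$ on $\mW^i(x)$, centred at $x$, with differentials $z_1^x,\ldots,z_i^x$ at $x$. In these coordinates $T^{-1}$ is a sub-resonance polynomial with tempered coefficients. This means that its $r$th component contains only monomials $\prod_s(\psi^s)^{n_s}$ with $\sum_s n_s\lambda_s\le\lambda_r$. The changes of coordinates between points of one leaf have the same form, up to translation. Writing $\psi_x=\psi_x^i$, we have the following consequences.
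\begin{enumerate}[(N1)]
\item $\psi_{Tx}\circ T=\rho(x)\psi_x$, where $|\rho(x)|=|\nabla T(x)e_i(x)|$. For $y\in\mW^i(x)$, $\psi_y$ is an invertible affine function of $\psi_x$. The level sets of $\psi_x$ are the leaves of $\mW^{i-1}$.
\item There are $\kappa>0$ and a measurable function $K$ such that
\[
|\psi^r_{T^{-n}y}|\le K(y)2^{-(\lambda_i+\kappa)n}\quad\text{on }T^{-n}(\xi(y)),\qquad r<i,\ n\ge0 .
\]
\end{enumerate}
Indeed, under backward iteration all coordinates decay with exponent at least $\lambda_i$. So the nonlinear terms decay with exponent at least $2\lambda_i$. The linear part is diagonal, with exponents $\lambda_r>\lambda_i$ for $r<i$. This gives (N2) for any $\kappa<\min\{\lambda_i,\lambda_{i-1}-\lambda_i\}$.

Let $\mu^\xi_x$ be the conditional measure on $\xi(x)$, and let $\rho_n(x)=\rho(x)\cdots\rho(T^{n-1}x)$. The next lemma is the transverse dimension bound of Ledrappier and Young. We repeat their argument in the present coordinates.

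\begin{lem}\label{lem:transverse}
For almost every $x$, we have $\liminf_m H_m(\psi_x\mu^\xi_x)/m\ge\gamma_i$.
\end{lem}

\begin{proof}
Let $B_r(x)=\{y\in\xi(x):|\psi_x(y)|\le r\}$ and $\varphi_r(x)=-\log\mu_x^\xi(B_r(x))$. Put
\[
I(x)=-\log\mu_x^\xi\big((T^{-1}\xi)(x)\big),\qquad
I_r(x)=-\log\mu_x^\xi\big((T^{-1}\xi)(x)\mid B_r(x)\big).
\]
Invariance and (N1) give
\[
\varphi_r(x)=I(x)-I_r(x)+\varphi_{|\rho(x)|r}(Tx).
\]
Let $\xi'$ be the refinement of $\xi$ by the level sets of $\psi$. It is subordinate to $\mW^{i-1}$, and $T^{-1}\xi'=T^{-1}\xi\vee\xi'$. By the differentiation theorem and the maximal inequality \cite[\S4.1]{LY1}, $\sup_rI_r$ is integrable, and $I_r$ converges as $r\to0$ to the conditional information of $T^{-1}\xi$ given $\xi'$. The integral of this limit is $\ent_{i-1}$.

Fix $\eps,r_0>0$, and iterate the identity $n$ times, starting from $r=2^{-(\lambda_i+\eps)n}$. For large $n$ all the radii that occur are less than $r_0$. Birkhoff's theorem gives
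\[
\varphi_r(x)\ge n\Big(\ent_i-\int\sup_{r'\le r_0}I_{r'}\,d\mu-o(1)\Big).
\]
Letting $\eps,r_0\to0$, we get $\liminf_{r\to0}\varphi_r(x)/\log(1/r)\ge\gamma_i$. By (N1), the measure $\psi_x\mu_x^\xi$ thus has lower local dimension at least $\gamma_i$ almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\subsection{Pieces of a prescribed size}

\begin{lem}\label{lem:pieces}
For each $1\le i\le N$ there are a refining sequence of measurable partitions $\eta_n$ and a constant $C_0$ with the following property. For every $\eps>0$ and almost every $x$, there are $K_1<\infty$ and a set of integers $j$ of lower density at least $1-C_0\eps$. For each of these $j$, some atom $P=\eta_{n(j)}(x)$, with conditional measure $\mu_P$, satisfies:
\begin{enumerate}[\rm(i)]
\item $P\subset B(x,\eps2^{-j})$;
\item $\sup_{y\in P}|z_r^x(y-x)|=o(2^{-j})$ for $r>i$;
\item $H_{j+m}(z_i^x\mu_P)\ge(\gamma_i-\eps)m-K_1$ for each $m$, once $j$ is large enough.
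\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ be unstable, and put $\eta_n=T^{-n}\xi$. Choose $K_0$ and a set $\Lambda$ of measure greater than $1-\eps$ such that, for $y\in\Lambda$, we have $K(y)\le K_0$, $|\psi_y|\le K_0$ on $\xi(y)$, and
\[
H_m(\psi_y\mu_y^\xi)\ge(\gamma_i-\eps)m-K_0\quad\text{for all }m .
\]
Fix an integer $b$ with $K_02^{-b}<\eps$. Let $n(j)$ be the least $n$ with $|\rho_n(x)|\ge2^{j+b}$. Since $\rho$ is bounded, $|\rho_{n(j)}(x)|$ is comparable to $2^{j+b}$, and each value of $n(j)$ is taken a bounded number of times. Also $n(j)/j\to1/\lambda_i$. By Birkhoff's theorem, the set of $j$ with $T^{n(j)}x\in\Lambda$ has lower density at least $1-C_0\eps$, where $C_0$ does not depend on $\eps$.

Take such a $j$, and write $n=n(j)$. On $P$ we have $|\psi_x|\le K_02^{-j-b}$ by (N1). The other coordinates are $o(2^{-j})$ by (N2). This gives (i) for large $j$. Property (ii) holds because $P\subset\mW^i(x)$ and $z_r^x$ vanishes on the tangent space of this manifold at $x$. Finally, $z_i^x(y-x)=\psi_x(y)+o(2^{-j})$ on $P$, and $\psi_x\mu_P$ is the measure $\psi_{T^nx}\mu^\xi_{T^nx}$ scaled by $1/\rho_n(x)$. This gives (iii).

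For a stable index use $T^{-1}$. The functionals $z_r^x$, $r>i$, again vanish on the tangent space of the relevant manifold. For $i=N$, represent the flow as a suspension \cite{Amb}, and cut the orbit segments dyadically into pieces of duration at most $2^{-n}$. The conditional measures are uniform in time, so we can take $n(j)=j+b$ with $b$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:uniform}}

Fix $i$ and $\eps>0$. We first show that almost surely
\begin{equation}\label{eq:partial}
\alpha_Q(V_{i-1}(x))-\alpha_Q(V_i(x))\ge\gamma_i .
\end{equation}
Choose a basis $(z_r^C)$ of linear functionals for each dyadic cube $C$, so that $z_r^{[x]_j}\to z_r^x$ for almost every $x$. For a probability measure $\nu$ on a level-$j$ cube $C$, put
\[
\mathcal H_m(\nu)=H_\nu\big([z_i^C]_{j+m}\bigm|[z_{i+1}^C]_{j+m},\ldots,[z_N^C]_{j+m}\big).
\]
This is a non-negative concave function of $\nu$. For almost every $x$, fixed $m$ and large $j$,
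\begin{equation}\label{eq:compare}
\mathcal H_m(\mu_{[x]_j})=H_m(P_{V_{i-1}(x)}\mu^{x,j})-H_m(P_{V_i(x)}\mu^{x,j})+O_x(1).
\end{equation}

Call an atom $P$ of some $\eta_n$ \emph{good} for $(j,m)$ if it lies in one level-$j$ cube and $\mathcal H_m(\mu_P)\ge(\gamma_i-2\eps)m$. Let $G_{j,m}$ be the union of the good atoms. Taking at each point the least $n$ for which its atom is good, we partition $G_{j,m}$ into good atoms. By concavity, for every level-$j$ cube $C$,
\[
\mathcal H_m(\mu_C)\ge(\gamma_i-2\eps)\,m\,\mu_C(G_{j,m}).
\]

By equidistribution, the ball $B(x,\eps2^{-j})$ lies in $[x]_j$ for all $j$ outside a set of density at most $2N\eps$. So Lemma~\ref{lem:pieces} shows the following for almost every $x$ and all $m\ge m_0(x,\eps)$: the set of $j$ with $x\in G_{j,m}$ has lower density at least $1-(C_0+2N)\eps$. Hence, for large $m$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j<n}\int\Big(\gamma_i-\frac{\mathcal H_m(\mu_{[x]_j})}m\Big)_+d\mu(x)\le(C_0+2N+3)\eps .
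\]
Insert \eqref{eq:compare}, and pass to the tangent model using (E3) and Lemma~\ref{lem:model}. Then let $m\to\infty$, using the $L^1$ convergence in Lemma~\ref{lem:cp}(ii), and finally let $\eps\to0$. This proves \eqref{eq:partial}.

Summing \eqref{eq:partial} over $i$ gives $\dim Q\ge D$ almost surely. On the other hand, $\E\dim Q\le D$ by \eqref{eq:mean} and \eqref{eq:LY}. So $\dim Q=D$, and \eqref{eq:partial} is an equality for every $i$. Every sequence of scales has a subsequence with a tangent model, so $H_n(\mu)/n\to D$.

There are exactly $\dim S_Q$ indices $i$ for which $S_Q\cap V_i$ contains a line $L\not\subset V_{i-1}$. For such an index, $\alpha(L)=\alpha(0)-1$, and submodularity gives $\alpha(V_{i-1})-\alpha(V_i)\ge\alpha(0)-\alpha(L)=1$. Thus $\gamma_i=1$, which proves $\dim S_Q\le d$. \qed

\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:few} and Corollary~\ref{cor:lorenz}}\label{sec:proofs}

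\subsection{Two lemmas on linearized signals}

\begin{lem}\label{lem:vandermonde}
Let $\mathcal G$ be a finite-dimensional space of real analytic functions on $\R$, and let $t\in\R$. For all $\tau$ outside a discrete set, the map $g\mapsto(g(t+\tau),\ldots,g(t+k\tau))$ has rank $\min\{k,\dim\mathcal G\}$ on $\mathcal G$.
\end{lem}

\begin{proof}
Passing to a subspace, assume $q=\dim\mathcal G\le k$. Choose a basis with $g_i(t+s)=s^{m_i}+O(s^{m_i+1})$ and $m_1<\cdots<m_q$. Then, as $\tau\to0$,
\[
\det\big(g_i(t+j\tau)\big)_{i,j\le q}=\tau^{m_1+\cdots+m_q}\big(\det(j^{m_i})_{i,j\le q}+O(\tau)\big).
\]
By Descartes' rule, a non-zero polynomial with at most $q$ terms cannot vanish at $1,\ldots,q$. So $\det(j^{m_i})\ne0$, and the left side is a non-zero analytic function of $\tau$.
\end{proof}

\begin{lem}\label{lem:shear}
Under the assumptions of Theorem~\ref{thm:main}, almost every $x$ has the following property:
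\begin{equation}\label{eq:shear}
g_{x,e}(s)+s\,g_{x,e'}(s)=0\ \text{ for all }s\in\R\quad\Longrightarrow\quad e=e'=0 .
\end{equation}
\end{lem}

\begin{proof}
By the rank condition, none of the functions $|\nabla h(x)e_r(x)|$ vanishes almost everywhere. By Birkhoff's theorem, for almost every $x$ none of them tends to $0$ along the forward orbit of $x$. Suppose that $e=\sum c_re_r(x)$ and $e'=\sum c'_re_r(x)$ satisfy the identity and are not both zero. Then
\[
\sum_r\pm(c_r+sc_r')\,|\nabla f^s(x)e_r(x)|\;\nabla h(f^sx)e_r(f^sx)=0 .
\]
Among the indices with $(c_r,c_r')\ne0$, take the one with the largest exponent. The exponents are distinct, so the identity forces $\nabla h(f^sx)e_r(f^sx)\to0$ as $s\to+\infty$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix a tangent model $(x,Q)$. By Proposition~\ref{prop:uniform}, $\dim Q=D<k$ and $\dim S_Q\le d$. We write $g_e=g_{x,e}$.

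\emph{Part} (a). Let $\theta=(t,\tau)$ be uniform in a bounded open box contained in $\{\tau>0\}$, and independent of $(x,Q)$. Put $t_j=t+j\tau$. For $r\ge1$ define
\[
\Phi^r_\theta(x)=\big(u_x^{(i)}(t_j)\big)_{0\le i<r,\ 1\le j\le k},\qquad A^r=\nabla\Phi^r_\theta(x).
\]
Then $A^1e=(g_e(t_j))_j$ and $\ker A^r\subset\ker A^1$. By the rank condition, Lemma~\ref{lem:vandermonde}, Proposition~\ref{prop:countable} and Fubini's theorem, $A^1$ is almost surely in general position for $Q$. The functions $g_e(s)+s\,g_{e'}(s)$ with $e,e'\in S_Q$ form a space of dimension at most $2d\le k$. So Lemmas~\ref{lem:vandermonde} and~\ref{lem:shear} also give, almost surely,
\begin{equation}\label{eq:key}
e,e'\in S_Q,\quad g_e(t_j)+t_j\,g_{e'}(t_j)=0\ \text{ for }j=1,\ldots,k\quad\Longrightarrow\quad e=e'=0 .
\end{equation}

Let $y$ be a conditionally independent copy of $x$ given $(\theta,\Phi_\theta^1(x))$, drawn without reference to $Q$. Put $v=u_x-u_y$. We prove by induction on $r$ that $\Phi^r_\theta(x)=\Phi^r_\theta(y)$ almost surely. For $r=1$ this holds by construction.

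Assume it for some $r$. By Proposition~\ref{prop:general}(ii), Proposition~\ref{prop:slide} applies to $\Phi^r$, for each of the derivatives $\partial_t$ and $\partial_\tau$. Together, the two propositions show that almost surely both vectors
\[
w_t=\big(v^{(i+1)}(t_j)\big)_{i,j},\qquad w_\tau=\big(j\,v^{(i+1)}(t_j)\big)_{i,j}
\]
belong to $A^rS_Q$. Write $w_t=A^re_*$ and $w_\tau=A^re_{**}$, with $e_*,e_{**}\in S_Q$. The coordinates with $i=0$ give $g_{e_{**}}(t_j)=j\,g_{e_*}(t_j)$. Since $j\tau=t_j-t$, this means that
\[
g_{\tau e_{**}+te_*}(t_j)-t_j\,g_{e_*}(t_j)=0\qquad\text{for }j=1,\ldots,k .
\]
By \eqref{eq:key}, $e_*=0$. Hence $w_t=0$, which says that $\Phi_\theta^{r+1}(x)=\Phi^{r+1}_\theta(y)$.

So all derivatives of $v$ vanish at $t_1$. By analyticity, $u_x=u_y$ almost surely. Therefore, for almost every $\theta$, almost every conditional measure of $\mu$ on a fibre of $\Phi^1_\theta$ is carried by a single signal. In other words, the signal coincides almost everywhere with a Borel function of $\Phi^1_\theta(x)$. Since $\Phi_\theta^1=\phi_{\tau,k}\circ f^{t+\tau}$ and $\mu$ is invariant, $\phi_{\tau,k}$ determines the signal almost surely. Countably many boxes cover all parameters. Finally, $D\ge1$ implies $2\lfloor D\rfloor>D$, and $2\lfloor D\rfloor\ge2d$, which gives the last assertion of (a).

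\emph{Part} (b). Now let $\theta=(\tau,s)$ and
\[
\Phi^r_\theta(x)=\big(u_x(\tau),\ldots,u_x((k-1)\tau),\,u_x(s),u_x'(s),\ldots,u_x^{(r-1)}(s)\big).
\]
Define $A^r$, $y$ and $v$ as before. For a fixed subspace $W$, the minors of $A^1|_W$ are analytic in $(\tau,s)$. By Lemma~\ref{lem:vandermonde}, the maximal possible rank is attained at some point $(\tau,k\tau)$, and hence almost everywhere. So $A^1$ is almost surely in general position for $Q$. Since $\dim S_Q\le k-1$, the first $k-1$ coordinates of $A^1$ are almost surely injective on $S_Q$.

Suppose that $\Phi^r_\theta(x)=\Phi^r_\theta(y)$ almost surely. Propositions~\ref{prop:slide} and~\ref{prop:general}, applied with $\partial_s$, give
\[
\big(0,\ldots,0,v'(s),\ldots,v^{(r)}(s)\big)=A^re\quad\text{for some }e\in S_Q .
\]
The first $k-1$ coordinates force $e=0$, so $v^{(r)}(s)=0$. By induction and analyticity, $u_x=u_y$ almost surely. We conclude as in (a), shifting all times by $-\tau$. \qed

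\subsection{Proof of Theorem~\ref{thm:few}}

Fix $k$ and a tangent model, and put $\Phi_\tau=\phi_{\tau,k}\circ f^\tau$. Consider the Borel condition
\[
\alpha_Q(\ker\nabla\Phi_\tau(x))<\min\{k,D\}.
\]
By Lemma~\ref{lem:vandermonde} and Propositions~\ref{prop:countable}, \ref{prop:general} and~\ref{prop:uniform}, for almost every $(x,Q)$ it holds for only countably many $\tau$. Let $\mathcal E$ be the Borel set of lags for which it holds with positive probability. By Fubini's theorem, $\mathcal E$ is null for every non-atomic probability measure. An uncountable Borel set carries such a measure, so $\mathcal E$ is countable.

For $\tau\notin\mathcal E$, inequality \eqref{eq:lower} and the invariance of $\mu$ give $\uid(\phi_{\tau,k}\mu)\ge\min\{k,D\}$. The opposite inequality holds because $\phi_{\tau,k}$ is a Lipschitz map into $\R^k$. Taking the union of the exceptional sets over $k$ proves (a).

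Suppose that $S$ is as in (b) and is correct on a set $E$ of positive measure. Then $\phi_{\tau,k+1}(E)$ lies in the graph of $S$ over a bounded set. This graph has upper box dimension at most $k+1-\beta<\min\{k+1,D\}$. By \eqref{eq:LY}, the image of $\mu$ conditioned on $X\setminus E$, if this set has positive measure, has upper information dimension at most $\min\{k+1,D\}$. The entropy of a mixture of two measures exceeds the weighted average of their entropies by at most $1$. Hence $\uid(\phi_{\tau,k+1}\mu)<\min\{k+1,D\}$, contradicting (a). \qed

\subsection{Proof of Corollary~\ref{cor:lorenz}}

By Ruelle's inequality for $T$ and $T^{-1}$, the exponents are $\lambda^+>0>\lambda^-$, so the spectrum is simple. Negative divergence gives $\lambda^+<|\lambda^-|$. The stable partial dimension is the entropy divided by $|\lambda^-|$, and hence is at most $\lambda^+/|\lambda^-|<1$. Thus $D<3$ and $d\le2$. Theorem~\ref{thm:main} applies with $k=4$ in (a) and with $k=3$ in (b).

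The Lorenz equations
\[
\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=rx_1-x_2-x_1x_3,\qquad \dot x_3=x_1x_2-bx_3
\]
have negative divergence. On $\{x_1\ne0\}$, they express $x_2$ and $x_3$ as rational functions of $x_1,\dot x_1,\ddot x_1$. So the rank condition holds there, and a signal which is not identically zero determines the state. The orbits with zero signal lie on the $x_3$-axis, which is null for $\mu$. \qed

\section{Examples and discussion on assumptions}\label{sec:examples}

\subsection{Analyticity and the rank condition alone are not sufficient}

Consider $\dot z=i|z|^2z$ on the annulus $1\le|z|^2\le2$ in $\mathbb C$, with normalized area as $\mu$ and $h(z)=\operatorname{Re}z/|z|$. The signals are $\cos(\omega t+\vartheta)$ with $\omega\in[1,2]$. The linearized signals are $(a+bt)\sin(\omega t+\vartheta)$. So the rank condition holds, but \eqref{eq:shear} fails. For every $\tau>2\pi$, the states $(\omega,\vartheta)$ and $(\omega+2\pi/\tau,\vartheta)$ give the same measurements at all multiples of $\tau$. Hence no number of equally spaced measurements determines the signal almost surely.

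Exceptional lags also occur under the assumptions of Theorem~\ref{thm:main}. The simplest example is the period of a periodic orbit carrying $\mu$.

\subsection{Measures without simple spectrum}

Ergodicity and simple spectrum were used only in Proposition~\ref{prop:uniform} and Lemma~\ref{lem:shear}. Let $\mu$ be any invariant measure for which the rank condition holds almost everywhere, and let $\Delta\le N$ be the Assouad dimension of $\supp\mu$. For every $\eps>0$ we have $H_m(\mu^{x,j})\le(\Delta+\eps)m+O(1)$. So every tangent model satisfies $\dim S_Q\le\dim Q\le\Delta$. The proof above then gives Theorem~\ref{thm:main}(b) for $k>\Delta$, $k\ge2$. It gives Theorem~\ref{thm:main}(a) for $k>\Delta$, $k\ge2\lfloor\Delta\rfloor$, provided that \eqref{eq:shear} holds almost everywhere.

\subsection{Open questions}

We do not know whether the condition $k\ge2d$ can be dropped from Theorem~\ref{thm:main}(a). For the Lorenz attractor, this is the question whether three equally spaced measurements suffice. We also do not know whether Theorem~\ref{thm:few}(b) extends to all measurable prediction rules for almost every lag, as it does for prevalent observables by \cite{BGS3}.

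\end{document}
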